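\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}

\title[Two affine copies and the Erd\H{o}s similarity problem]{Two affine copies, random subsequences, and the Erd\H{o}s similarity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the finite-cover form of the Erd\H{o}s similarity conjecture is false: for every set $E\subset\RR$ of positive measure, the sequence $2^{-2^n}$ can be split into two parts, each of which has an affine copy in $E$. The same holds for every positive null sequence with $a_{n+1}\leq a_n^\lambda$, where $\lambda>1$. In fact, $E$ contains an affine copy of almost every subsequence. Erd\H{o}s's original conjecture, which says that two parts can never be reduced to one, is not decided here.

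The proof rests on an entropy inequality that requires no regularity of $E$. For typical $x$ and random $t$, the infinitely many events $x+ta_n\in E$ are independent up to a bounded relative entropy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Covering by affine copies}

An \emph{affine copy} of $A\subset\RR$ is a set $x+tA$ with $t\neq0$. We write $\mu$ for Lebesgue measure and consider
\[
\kappa(A)=\min\left\{k\in\NN:\ \begin{array}{l}\text{for every measurable $E\subset\RR$ with $\mu(E)>0$,}\\ \text{some $k$ affine copies of $E$ cover $A$}\end{array}\right\},
\]
with $\kappa(A)=\infty$ if there is no such $k$. Thus $\kappa(A)=1$ means that $A$ is \emph{universal}: every set of positive measure contains an affine copy of it. Finite sets are universal by the Lebesgue density theorem. Erd\H{o}s~\cite[1974]{Erdos} conjectured that infinite sets never are, that is, that $\kappa(A)\geq2$ for every infinite $A$.

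Falconer~\cite[1984]{Falconer} and Eigen~\cite[1985]{Eigen} proved the conjecture for decreasing null sequences with $a_{n+1}/a_n\to1$, and Bourgain~\cite[1987]{Bourgain} proved it for sums of three infinite sets. Kolountzakis~\cite[1997]{Kol} and Chleb\'ik~\cite[2015]{Chlebik} proved it whenever $A$ contains finite sets $F$ with
\begin{equation}\label{eq:spacing}
\#F\to\infty\qquad\text{and}\qquad\log\frac{\diam F}{\gap F}=o(\#F),
\end{equation}
where $\gap F$ is the least distance between two points of $F$. More recently it was proved for geometric sequences by OpenAI~\cite[2026]{OpenAI}, for sequences with $a_{n+1}/a_n$ bounded below by Jiang and Xi~\cite[2026]{JX}, and for uncountable sets by Yavicoli~\cite[2026]{Yav}. See~\cite{JLM} for a survey of the earlier work.

In the classical cases, much more is true than $\kappa(A)\geq2$. Kolountzakis's random construction gives the following, as we check in Section~\ref{sec:slow}.

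\begin{proposition}\label{prop:slow}
If $A$ satisfies~\eqref{eq:spacing}, then there is a set $E$ of positive measure such that no finite number of affine copies of $E$ cover $A$. In particular, $\kappa(A)=\infty$.
\end{proposition}

It is therefore natural to ask whether $\kappa(A)=\infty$ for every infinite set. We call this the finite-cover form of the conjecture; we have not seen it stated in print. We show that it fails for all sequences satisfying
\begin{equation}\label{eq:fast}
0<a_1<1,\qquad 0<a_{n+1}\leq a_n^\lambda\quad(n\in\NN)
\end{equation}
for some $\lambda>1$.

\begin{theorem}[Two affine copies suffice]\label{thm:two}
Let $(a_n)$ satisfy~\eqref{eq:fast}, let $E\subset\RR$ have positive measure, and let $\eta>0$. For almost every $x\in E$ there are a partition $\NN=S_0\sqcup S_1$ and numbers $t_0,t_1>0$ with $|t_0/t_1-1|<\eta$ such that
\[
x+t_0a_n\in E\quad(n\in S_0)\qquad\text{and}\qquad x+t_1a_n\in E\quad(n\in S_1).
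\]
In particular, $\kappa(\{0,a_1,a_2,\dots\})\leq2$.
\end{theorem}

It follows that every bounded infinite set has an infinite subset $B$ with $\kappa(B)\leq2$.

The closest earlier result is that of Feng, Lai and Xiong~\cite[2024]{FLX}, who showed that every set of positive measure contains a bi-Lipschitz image of any lacunary sequence. Such an embedding may use a separate dilation factor for each term. Under~\eqref{eq:fast}, Theorem~\ref{thm:two} reduces these infinitely many factors to two.

\begin{remark*}
Theorem~\ref{thm:two} neither proves nor disproves Erd\H{o}s's conjecture, because the partition depends on $E$. It shows that the conjectured inequality $\kappa(A)\geq2$, if true, is best possible.
\end{remark*}

\subsection{Random subsequences}

The partition in Theorem~\ref{thm:two} is found by tossing coins. For $0<q<1$, let $\PP_q$ be the law of the random set $S\subset\NN$ that contains each integer independently with probability $q$.

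\begin{theorem}[Almost every subsequence embeds]\label{thm:random}
Let $(a_n)$ satisfy~\eqref{eq:fast}, let $E\subset\RR$ have positive measure, and let $0<q<1$. For almost every $x\in E$ and $\PP_q$-almost every $S\subset\NN$, there is $t>0$ such that $x+ta_n\in E$ for all $n\in S$.
\end{theorem}

\begin{remark*}
The dilation cannot be chosen at random independently of $S$. Kolountzakis~\cite[Theorem~2]{Kol} showed that for every infinite $A$ there is a large set $E$ for which the pairs $(x,t)$ with $x+tA\subset E$ form a null set; see~\cite{KM} for refinements. Applying this to all tails of $(a_n)$ gives a set $E$ such that, for almost every $(x,t)$, infinitely many of the points $x+ta_n$ lie outside $E$. For this $E$ and almost every $S$, the pairs $(x,t)$ in Theorem~\ref{thm:random} form a null set.
\end{remark*}

We reach these exceptional dilations by reversing the order of choice. We first pick $t$ at random, and then let $S$ be a random subset of $\{n:x+ta_n\in E\}$. Such a subsequence embeds by construction. The work is to show that the law of $S$ is close to a product measure.

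\subsection{Almost independence without regularity}

Let $\gamma_w$ be the centered Gaussian density with standard deviation $w$, and write $\gamma=\gamma_1$ and $f_w=f*\gamma_w$. Let $h(u)=-u\log u-(1-u)\log(1-u)$, and let $D(\cdot\,\|\,\cdot)$ denote relative entropy.

Fix a Borel function $f:\RR\to[0,1]$ and a scale $r>0$. For $x,\theta\in\RR$, let $T$ be Gaussian with mean $\theta$ and variance $1$. Given $T$, let $\sigma_1,\sigma_2,\dots\in\{0,1\}$ be independent, with
\[
\PP(\sigma_n=1\mid T)=f(x+rTa_n).
\]
Denote by $\nu_{x,\theta}$ the unconditional law of $(\sigma_n)_{n\in\NN}$, and by $\nu_{x,\theta}^\otimes$ the product of its one-dimensional marginals.

\begin{theorem}[Bounded total correlation]\label{thm:entropy}
Let $(a_n)$ satisfy~\eqref{eq:fast}. There is $C=C(\lambda,a_1)$ such that, for every Borel $f:\RR\to[0,1]$ of bounded support and every $r>0$,
\[
\int_\RR\int_\RR D(\nu_{x,\theta}\,\|\,\nu_{x,\theta}^\otimes)\,\gamma(\theta)\,d\theta\,dx\leq C\,\calE(r),
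\quad\text{where}\quad
\calE(r)=\int_\RR\big(h(f_r)-h(f)\big)\,d\mu.
\]
Moreover, $\calE(r)$ is finite and tends to $0$ as $r\to0$.
\end{theorem}

Any two of the points $x+ta_n$ determine all the others, and $f$ may oscillate at frequencies tuned to the $a_n$. The theorem bounds the combined effect of all such resonances.

The proof has three steps. First, the relative entropy is bounded by a sum over \emph{pairs} of indices. This uses de Bruijn's identity and the description of a score as a conditional expectation, which go back to Stam~\cite{Stam} and Blachman~\cite{Blachman}. Second, the term of a pair $(j,n)$ is bounded by the local energy of $f$ at two scales with ratio about $a_j/a_n$. Here we test $f$ against Lipschitz functions of mean zero, as in Wilson's intrinsic square function~\cite{Wilson}. Third, we sum over pairs by means of a monotone quantity built from Riesz products~\cite[Chapter~V]{Zygmund}. Only the last step needs more than lacunarity.

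\subsection{Further discussion and questions}

Theorem~\ref{thm:entropy} controls typical sets $S$, and gives no information about the single set $S=\NN$. The main question therefore remains.

\begin{problem}
Is $\kappa(\{2^{-2^n}:n\in\NN\})$ equal to $1$ or to $2$?
\end{problem}

There is also a wide gap between conditions~\eqref{eq:spacing} and~\eqref{eq:fast}.

\begin{problem}
For which null sequences is $\kappa$ finite? Is it finite for $1/n!$, or for $e^{-n^2}$?
\end{problem}

Throughout, $X\ll Y$ means $|X|\leq CY$ with $C$ depending at most on $\lambda$ and $a_1$. Standard facts about entropy can be found in~\cite{Gray}.

\section{Proofs of Theorems~\ref{thm:two} and~\ref{thm:random}}

Both theorems follow from the next proposition. We deduce it from Theorem~\ref{thm:entropy}, which is proved in Section~\ref{sec:proof}. Subsets of $\NN$ are identified with points of $\{0,1\}^\NN$.

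\begin{proposition}\label{prop:main}
Let $(a_n)$ satisfy~\eqref{eq:fast}, let $E\subset\RR$ be compact, and let $q,\delta\in(0,1)$. For $x\in\RR$ and $\rho>0$, let $\calF(x,\rho)$ be the family of sets $S\subset\NN$ for which there is $t\in[(1-\delta)\rho,(1+\delta)\rho]$ with $x+ta_n\in E$ for all $n\in S$. Then
\[
\lim_{\rho\to0}\int_E\big(1-\PP_q(\calF(x,\rho))\big)\,dx=0.
\]
\end{proposition}

\begin{proof}[Proof, assuming Theorem~\ref{thm:entropy}]
By compactness, $\{(x,S):S\in\calF(x,\rho)\}$ is closed, so the integrand is measurable. Each family $\calF(x,\rho)$ is closed under taking subsets.

Fix $p\in(q,1)$ and put $f=p\mathbf 1_E$. Let $\eps>0$. Choose $\tau>0$ so large that, for every $\theta\in[\tau,\tau+1]$, a Gaussian $T$ with mean $\theta$ and variance $1$ lies in $[(1-\delta)\tau,(1+\delta)\tau]$ with probability at least $1-\eps$. Put $r=\rho/\tau$. Almost surely, $\sigma_n=1$ implies $x+rTa_n\in E$. Hence
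\begin{equation}\label{eq:likely}
\nu_{x,\theta}(\calF(x,\rho))\geq1-\eps\qquad(x\in\RR,\ \tau\leq\theta\leq\tau+1).
\end{equation}

Let $E_r$ be the set of $x\in E$ such that
\[
\nu_{x,\theta}(\sigma_n=1)=p\int_\RR\mathbf 1_E(x+ra_ny)\,\gamma(y-\theta)\,dy\geq q
\]
for all $n\in\NN$ and all $\theta\in[\tau,\tau+1]$. Since $ra_n\leq r$, every density point of $E$ belongs to $E_r$ for all small $r$. Thus $\mu(E\setminus E_r)\to0$ as $r\to0$.

For $x\in E_r$ and $\theta\in[\tau,\tau+1]$, the product measure $\nu_{x,\theta}^\otimes$ stochastically dominates $\PP_q$. Therefore $\PP_q(\calF(x,\rho))\geq\nu_{x,\theta}^\otimes(\calF(x,\rho))$. By~\eqref{eq:likely} and Pinsker's inequality,
\[
1-\PP_q(\calF(x,\rho))\leq\eps+\sqrt{\tfrac12D(\nu_{x,\theta}\,\|\,\nu_{x,\theta}^\otimes)}
\leq2\eps+\eps^{-1}D(\nu_{x,\theta}\,\|\,\nu_{x,\theta}^\otimes).
\]
Integrating over these $x$ and $\theta$ and applying Theorem~\ref{thm:entropy}, we obtain
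\[
\int_E\big(1-\PP_q(\calF(x,\rho))\big)\,dx\leq\mu(E\setminus E_r)+2\eps\mu(E)+\frac{C\,\calE(r)}{\eps\,\gamma(\tau+1)}.
\]
Let $\rho\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:two} and~\ref{thm:random}]
Up to a null set, $E$ is a countable union of compact subsets, so we may assume that $E$ is compact. Choose $\rho_k\to0$ along which the integrals in Proposition~\ref{prop:main} are summable. By the Borel--Cantelli lemma, $(\mu\times\PP_q)$-almost every pair $(x,S)$ with $x\in E$ satisfies $S\in\calF(x,\rho_k)$ for all large $k$. This proves Theorem~\ref{thm:random}.

Now take $q=1/2$. Complementation preserves $\PP_{1/2}$. So for almost every $(x,S)$, both $S$ and $\NN\setminus S$ belong to $\calF(x,\rho_k)$ for all large $k$. The two dilations lie in $[(1-\delta)\rho_k,(1+\delta)\rho_k]$, and Theorem~\ref{thm:two} follows on taking $\delta$ small in terms of $\eta$.
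\end{proof}

\section{Entropy along the heat flow}

\subsection{De Bruijn's identity}

Write $\varphi(u)=u\log u$. We will use the heat equation in the form $\partial_wF_w=wF_w''$.

\begin{lemma}\label{lem:debruijn}
Let $F\geq0$ be bounded, Borel, and not almost everywhere zero. For all $b>0$ and $x\in\RR$,
\[
(\varphi(F)*\gamma_b)(x)-\varphi(F_b(x))=\int_0^b\left(\frac{(wF_w')^2}{F_w}*\gamma_{\sqrt{b^2-w^2}}\right)(x)\,\frac{dw}{w}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\inf F>0$. By the heat equation, the function
\[
w\mapsto\big(\varphi(F_w)*\gamma_{\sqrt{b^2-w^2}}\big)(x)\qquad(0<w<b)
\]
has derivative
\[
w\Big(\big(\varphi'(F_w)F_w''-(\varphi(F_w))''\big)*\gamma_{\sqrt{b^2-w^2}}\Big)(x)
=-w\left(\frac{(F_w')^2}{F_w}*\gamma_{\sqrt{b^2-w^2}}\right)(x).
\]
It tends to $(\varphi(F)*\gamma_b)(x)$ as $w\to0$, by dominated convergence, and to $\varphi(F_b(x))$ as $w\to b$. This gives the identity. In general, apply it to $F+\eps$ and let $\eps\to0$, using monotone convergence on the right.
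\end{proof}

From now until the end of Section~\ref{sec:proof}, $f$ and $r$ are as in Theorem~\ref{thm:entropy}. We may assume that $f$ is not almost everywhere zero, so that $0<f_w<1$ everywhere. Put $b_n=ra_n$ and
\[
g_w=\frac{(wf_w')^2}{f_w}+\frac{(wf_w')^2}{1-f_w},\qquad\omega_v=\frac1v\int_0^vg_w\,dw.
\]
We regard $g_w(z)$ as the energy of $f$ at position $z$ and scale $w$. Let $P_b(z)=b/(\pi(b^2+z^2))$ be the Poisson kernel, so that $P_b*P_{b'}=P_{b+b'}$.

\begin{lemma}\label{lem:energy}
For all $b>0$ and $x\in\RR$,
\begin{equation}\label{eq:total}
\calE(b)=\int_0^b\int_\RR g_w\,d\mu\,\frac{dw}{w}<\infty
\end{equation}
and
\begin{equation}\label{eq:carleson}
\int_0^b(g_w*P_b)(x)\,\frac{dw}{w}\ll1.
\end{equation}
In particular, $\calE$ is nondecreasing and $\calE(b)\to0$ as $b\to0$.
\end{lemma}

\begin{proof}
Adding the identities of Lemma~\ref{lem:debruijn} for $f$ and $1-f$ gives
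\begin{equation}\label{eq:local}
h(f_b(x))-(h(f)*\gamma_b)(x)=\int_0^b\big(g_w*\gamma_{\sqrt{b^2-w^2}}\big)(x)\,\frac{dw}{w}.
\end{equation}
Since $f$ has bounded support, both $h(f)$ and $h(f_b)$ are integrable. Integration in $x$ gives~\eqref{eq:total}.

The left side of~\eqref{eq:local} is at most $\log2$. Use this with $2b$ in place of $b$, and note that $\gamma_b\leq2\gamma_{\sqrt{4b^2-w^2}}$ for $w\leq b$. We get
\[
\int_0^b(g_w*\gamma_b)(x)\,\frac{dw}{w}\leq2\log2\qquad(x\in\RR).
\]
Convolving with $P_b$ and using $P_b\ll P_b*\gamma_b$ gives~\eqref{eq:carleson}.
\end{proof}

\subsection{Reduction to pairs}

For $F$ as in Lemma~\ref{lem:debruijn}, $v>0$ and $\xi\in\RR$, define
\[
\Psi_{v,\xi}^F(z)=\frac{vF_v'(z)}{F_v(z)}\big(F(z+v\xi)-F_v(z)\big),
\]
and put $\Psi_{v,\xi}=\Psi_{v,\xi}^f+\Psi_{v,\xi}^{1-f}$. Let $D_N(x,\theta)$ be the relative entropy of the law of $(\sigma_1,\dots,\sigma_N)$ with respect to the product of its marginals.

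\begin{lemma}\label{lem:pairs}
For every $N\in\NN$,
\begin{multline*}
\iint D_N(x,\theta)\,\gamma(\theta)\,d\theta\,dx\\
\leq2\sum_{j<n\leq N}\int_0^1\int_\RR\int_\RR|\Psi_{sb_j,\xi}*\gamma_R|\,|\Psi_{sb_n,\xi}*\gamma_R|\,d\mu\;\gamma(\xi)\,d\xi\,\frac{ds}{s},
\end{multline*}
where $R=R(j,n,s)=(b_j-b_n)\sqrt{1-s^2/2}$.
\end{lemma}

\begin{proof}
Write $\sigma=(\sigma_1,\dots,\sigma_N)$, and let $H$ and $I$ denote entropy and mutual information. Since the $\sigma_n$ are independent given $T$,
\begin{equation}\label{eq:tc}
0\leq D_N(x,\theta)=\sum_{n\leq N}H(\sigma_n)-H(\sigma)=\sum_{n\leq N}I(\sigma_n;T)-I(\sigma;T).
\end{equation}

Fix $x$. For $\alpha\in\{0,1\}^N$ let $F^\alpha(y)=\PP(\sigma=\alpha\mid T=y)$, and ignore those $\alpha$ for which $F^\alpha$ vanishes almost everywhere. Then
\[
I(\sigma;T)=\sum_\alpha\Big((\varphi(F^\alpha)*\gamma)(\theta)-\varphi(F_1^\alpha(\theta))\Big).
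\]
For $0<s<1$, let $Z$ and $\xi$ be independent centered Gaussians with variances $2-s^2$ and $1$. Generate $\sigma$ as before, with $Z+s\xi$ in place of $T$, and put
\[
Y=\EE(\xi\mid Z,\sigma),\qquad Y_n=\EE(\xi\mid Z,\sigma_n).
\]
We have $\PP(\sigma=\alpha\mid Z)=F_s^\alpha(Z)$ and $\EE(\xi\mathbf 1_{\sigma=\alpha}\mid Z)=s(F_s^\alpha)'(Z)$. Hence $Y=s(F_s^\sigma)'(Z)/F_s^\sigma(Z)$. Lemma~\ref{lem:debruijn} now gives the first of the identities
\begin{equation}\label{eq:mi}
\int I(\sigma;T)\,\gamma(\theta)\,d\theta=\int_0^1\EE Y^2\,\frac{ds}{s},\qquad
\int I(\sigma_n;T)\,\gamma(\theta)\,d\theta=\int_0^1\EE Y_n^2\,\frac{ds}{s},
\end{equation}
and the second is proved in the same way.

Since $Y_n=\EE(Y\mid Z,\sigma_n)$, we have $\EE(YY_n)=\EE Y_n^2$. Expanding the inequality $\EE(Y-\sum_nY_n)^2\geq0$ therefore gives
\begin{equation}\label{eq:square}
\sum_{n\leq N}\EE Y_n^2-\EE Y^2\leq2\sum_{j<n\leq N}\EE(Y_jY_n).
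\end{equation}

With $v=sb_n$ and $z=x+b_nZ$, the variable $Y_n$ equals $vf_v'(z)/f_v(z)$ if $\sigma_n=1$, and $-vf_v'(z)/(1-f_v(z))$ if $\sigma_n=0$. Thus
\[
\EE(Y_n^2\mid Z)=g_v(z)\qquad\text{and}\qquad\EE(Y_n\mid Z,\xi)=\Psi_{v,\xi}(z).
\]
By the first formula and~\eqref{eq:total}, the integral of $\EE Y_n^2$ with respect to $dx\,ds/s$ is $\calE(b_n)<\infty$. By~\eqref{eq:tc}, \eqref{eq:mi} and the Cauchy--Schwarz inequality, $\EE Y^2$ and $\EE|Y_jY_n|$ are integrable too. We may therefore integrate in $x$ first.

By the second formula and conditional independence,
\[
\int_\RR\EE(Y_jY_n)\,dx=\EE\int_\RR\Psi_{sb_j,\xi}\big(x+(b_j-b_n)Z\big)\,\Psi_{sb_n,\xi}(x)\,dx.
\]
The variable $(b_j-b_n)Z$ is independent of $\xi$ and has density $\gamma_R*\gamma_R$. So the right side equals
\[
\int_\RR\int_\RR(\Psi_{sb_j,\xi}*\gamma_R)(\Psi_{sb_n,\xi}*\gamma_R)\,d\mu\;\gamma(\xi)\,d\xi.
\]
Together with~\eqref{eq:tc}, \eqref{eq:mi} and~\eqref{eq:square}, this proves the lemma.
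\end{proof}

\section{Local averages of the score}

The function $\Psi_{v,\xi}$ contains the rough factor $f(z+v\xi)$, and its pointwise size is too large for our purposes. Its local averages, however, are controlled by the energy.

\begin{lemma}\label{lem:window}
Let $F$ be as in Lemma~\ref{lem:debruijn}, and put
\[
\ell(z)=\tfrac12e^{-|z|},\qquad\omega^F=\int_0^1\frac{(wF_w')^2}{F_w}\,dw.
\]
If $\chi$ is $C^1$, is supported in $[z_0-1,z_0+1]$, and satisfies $|\chi|+|\chi'|\leq1$, then
\[
\int\chi\,\Psi_{1,\xi}^F\,d\mu\ll e^{2|\xi|}(\omega^F*\ell)(z_0)\qquad(\xi\in\RR).
\]
\end{lemma}

\begin{proof}
We may take $z_0=0$. Put
\[
U=\int\ell F\,d\mu,\qquad V=\int_0^1\int\ell\,|wF_w'|\,d\mu\,dw.
\]
For $0<w\leq1$ we have $\ell*\gamma_w\ll\ell$, and hence $\int\ell F_w\,d\mu\ll U$. By the Cauchy--Schwarz inequality, $V^2\ll U\cdot(\omega^F*\ell)(0)$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
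\int\chi\,\Psi_{1,\xi}^F\,d\mu\ll e^{2|\xi|}\,V^2/U.
\end{equation}

We first show that, for Lipschitz functions $\phi$,
\begin{equation}\label{eq:test}
\int\phi\,d\mu=0\ \text{ and }\ |\phi|+|\phi'|\leq\ell\quad\Longrightarrow\quad\int\phi F\,d\mu\ll V.
\end{equation}
The primitive $\Phi(z)=\int_{-\infty}^z\phi\,d\mu$ satisfies $|\Phi|\leq\ell$. The heat equation and integration by parts give
\[
\int\phi F\,d\mu=-\int\Phi F_1'\,d\mu+\int_0^1\int\phi'\,wF_w'\,d\mu\,dw.
\]
The second term has absolute value at most $V$. For the first, the identity $F_1'=F_w'*\gamma_{\sqrt{1-w^2}}$ gives $\int\ell|F_1'|\,d\mu\ll\int\ell|F_w'|\,d\mu$ for $0<w<1$, and we integrate this against $w\,dw$. This proves~\eqref{eq:test}.

Apply~\eqref{eq:test} to constant multiples of $\gamma(z-\cdot)-\ell$, $\gamma'(z-\cdot)$ and $\gamma''(z-\cdot)$. We find an absolute constant $C_1$ such that
\begin{equation}\label{eq:flat}
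|F_1(z)-U|+|F_1'(z)|+|F_1''(z)|\leq C_1V\qquad(|z|\leq1).
\end{equation}
Let $G=F_1'/F_1$. There are two cases.

\emph{Case 1: $V\leq U/(2C_1)$.} By~\eqref{eq:flat}, on $[-1,1]$ we have $F_1\geq U/2$ and $|G|+|G'|\ll V/U$. Also
\[
\int\chi\,\Psi_{1,\xi}^F\,d\mu=\int\phi F\,d\mu,\qquad\text{where}\quad\phi=(\chi G)(\cdot-\xi)-(\chi G)*\gamma.
\]
This $\phi$ has integral zero and satisfies $|\phi|+|\phi'|\ll e^{|\xi|}(V/U)\,\ell$. So~\eqref{eq:goal} follows from~\eqref{eq:test}.

\emph{Case 2: $V>U/(2C_1)$.} Now $U\ll V^2/U$, so it suffices to obtain the bound $e^{2|\xi|}U$. Put $M=\int_{\xi-1}^{\xi+1}F\,d\mu$, so that $M\ll e^{|\xi|}U$. Then
\[
\left|\int\chi\,\Psi_{1,\xi}^F\,d\mu\right|\leq\int_{-1}^1|F_1'|\,d\mu+M\max_{|z|\leq1}|G(z)|.
\]
The first term is $\ll U$. For the second we may assume that $M>0$. Let $|z|\leq1$. The number $G(z)$ is the mean of $y-z$ under the probability density $\gamma(y-z)F(y)/F_1(z)$. By Jensen's inequality,
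\[
e^{|G(z)|}\leq\frac1{F_1(z)}\int e^{|y-z|}\gamma(y-z)F(y)\,dy\ll\frac{U}{F_1(z)}\leq\frac{U}{M\gamma(|\xi|+2)}.
\]
Consequently
\[
M|G(z)|\leq M\log(U/M)+O\big(M(1+\xi^2)\big)\leq U+O\big(e^{2|\xi|}U\big),
\]
as required.
\end{proof}

By~\eqref{eq:fast}, we have $b_n\leq a_1^{\lambda-1}b_j$ whenever $j<n$. The numbers $R$ in Lemma~\ref{lem:pairs} therefore satisfy $c_0b_j\leq R\leq b_j$, where $c_0=(1-a_1^{\lambda-1})/\sqrt2$.

\begin{lemma}\label{lem:smooth}
If $0<v\leq b$ and $c_0b\leq R\leq b$, then for all $x,\xi\in\RR$,
\[
(\Psi_{v,\xi}*\gamma_R)(x)\ll e^{2|\xi|}(\omega_v*P_b)(x).
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $f(v\,\cdot)$, we may assume that $v=1\leq b$. The function $\Psi_{1,\xi}$ grows at most polynomially, by the use of Jensen's inequality above, so the following integrals converge absolutely. Fix a $C^1$ function $\psi\geq0$ supported in $[-1,1]$ with integral $1$. Then
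\[
(\Psi_{1,\xi}*\gamma_R)(x)=\iint\psi(z-z_0)\,\gamma_R(x-z)\,\Psi_{1,\xi}(z)\,dz\,dz_0.
\]
The function $z\mapsto\psi(z-z_0)\gamma_R(x-z)$ and its derivative are both $\ll P_b(x-z_0)$. Apply Lemma~\ref{lem:window} to $f$ and to $1-f$, noting that $\omega^f+\omega^{1-f}=\omega_1$. This gives
\[
(\Psi_{1,\xi}*\gamma_R)(x)\ll e^{2|\xi|}(\omega_1*\ell*P_b)(x).
\]
Finally, $P_b(x-y)\ll(1+y^2)P_b(x)$ because $b\geq1$, and so $\ell*P_b\ll P_b$.
\end{proof}

\section{Riesz products and the sum over pairs}

Put $m_n=\log(1/a_n)$, so that $m_1>0$ and $m_{n+1}\geq\lambda m_n$. The pair $(j,n)$ couples energies whose logarithmic scales differ by about $m_n-m_j$. The difficulty in summing over pairs is that the energies are averaged over windows of length $b_j$, which shrink as $j$ grows. We handle this with an increasing family of positive definite kernels.

\begin{lemma}\label{lem:riesz}
For every $N\in\NN$,
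\[
\sum_{j<n\leq N}\int_0^1\int_\RR(\omega_{sb_j}*P_{b_j})(\omega_{sb_n}*P_{b_j})\,d\mu\,\frac{ds}{s}\ll\calE(b_1).
\]
\end{lemma}

\begin{proof}
For $j\in\NN$ and $x\in\RR$, define a function of $u\in\RR$ by
\[
W_{j,x}(u)=\begin{cases}(g_{\exp(-u)}*P_{b_j})(x)&\text{if }e^{-u}\leq b_j,\\0&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:energy},
\begin{equation}\label{eq:mass}
\|W_{j,x}\|_1\ll1\qquad\text{and}\qquad\int_\RR\|W_{j,x}\|_1\,dx=\calE(b_j).
\end{equation}
If $v=e^{-u_0}\leq b_j$, then
\[
(\omega_v*P_{b_j})(x)=\int_{u_0}^\infty e^{u_0-u}W_{j,x}(u)\,du.
\]
Use this for $v=sb_j$ and $v=sb_n$, and change variables from $s$ to $u_0=\log(1/(sb_j))$. For every $d\in\RR$,
\[
\int_{-\infty}^{\min(u,u'-d)}e^{u_0-u}e^{u_0+d-u'}\,du_0=\tfrac12e^{-|u'-u-d|}.
\]
It follows that the $(j,n)$ term in the lemma is at most
\[
B_{j,n}=\iiint e^{-|u'-u-(m_n-m_j)|}\,W_{j,x}(u)W_{j,x}(u')\,du\,du'\,dx.
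\]

Choose $k=k(\lambda)\geq2$ so large that $c=1-\lambda^{-1}-\sum_{i\geq k}\lambda^{-i}$ is positive. Let $J$ be the intersection of $\{1,\dots,N\}$ with a union of two residue classes modulo $k$. There are at most $k^2$ such sets, and every pair $j<n\leq N$ lies in one of them. So it suffices to sum $B_{j,n}$ over pairs in a fixed $J$. If $n\in J$, then $J$ has at most one element strictly between $n-k$ and $n$. Hence
\begin{equation}\label{eq:dissociated}
m_n-\sum_{i\in J,\ i<n}m_i\geq cm_n.
\end{equation}

For $1\leq j\leq N+1$, put $\beta_{i,j}=1/2$ if $i<j$ and $\beta_{i,j}=1/4$ if $i\geq j$. Define
\[
K_j(u)=\sum_{\epsilon\in\{-1,0,1\}^J}\Big(\prod_{i\in J}\beta_{i,j}^{|\epsilon_i|}\Big)\exp\Big(-\Big|u-\sum_{i\in J}\epsilon_im_i\Big|\Big).
\]
These kernels have three properties.
\begin{enumerate}
\item[(a)] Each $K_j$ is positive definite, since its Fourier transform is
\[
\int K_j(u)e^{-\mathrm{i}yu}\,du=\frac2{1+y^2}\prod_{i\in J}\big(1+2\beta_{i,j}\cos(m_iy)\big)\geq0.
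\]
\item[(b)] We have $0\leq K_j\leq K_j(0)\ll1$. Indeed, sorting the nonzero $\epsilon$ by their last nonzero coordinate and using~\eqref{eq:dissociated} gives $K_j(0)\leq1+\sum_{n\geq1}3^ne^{-cm_n}$, and $m_n\geq\lambda^{n-1}m_1$.
\item[(c)] If $j\notin J$, then $K_{j+1}=K_j$. If $j\in J$, then
\[
K_{j+1}(u)-K_j(u)\geq\frac1{16}\sum_{n\in J,\ n>j}e^{-|u-(m_n-m_j)|}.
\]
Indeed, no coefficient decreases. The coefficient of the vector with $\epsilon_j=-1$, $\epsilon_n=1$ and all other entries zero rises from $1/16$ to $1/8$.
\end{enumerate}

Write $K[W]=\iint K(u'-u)W(u)W(u')\,du\,du'$, and set
\[
Q_j=\int_\RR K_j[W_{j,x}]\,dx\geq0.
\]
Let $B_j=\sum_{n\in J,\,n>j}B_{j,n}$ if $j\in J$, and $B_j=0$ otherwise. By (c),
\begin{equation}\label{eq:gain}
Q_j+\frac{B_j}{16}\leq\int_\RR K_{j+1}[W_{j,x}]\,dx\qquad(1\leq j\leq N).
\end{equation}

Let $\widetilde W_{j,x}$ be the restriction of $W_{j,x}$ to $\{u:e^{-u}\leq b_{j+1}\}$. By (b) and~\eqref{eq:mass},
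\[
K_{j+1}[W_{j,x}]-K_{j+1}[\widetilde W_{j,x}]\ll\|W_{j,x}-\widetilde W_{j,x}\|_1.
\]
By~\eqref{eq:total}, the right side has integral $\calE(b_j)-\calE(b_{j+1})$ over $x\in\RR$. The semigroup property of the Poisson kernel gives
\[
\widetilde W_{j,x}=\int_\RR P_{b_j-b_{j+1}}(x-y)\,W_{j+1,y}\,dy.
\]
By (a), the map $W\mapsto K_{j+1}[W]$ is convex. Jensen's inequality therefore yields
\[
\int_\RR K_{j+1}[\widetilde W_{j,x}]\,dx\leq Q_{j+1}.
\]
Substituting these estimates in~\eqref{eq:gain}, we obtain
\[
\frac{B_j}{16}\leq Q_{j+1}-Q_j+O\big(\calE(b_j)-\calE(b_{j+1})\big).
\]
Now sum over $1\leq j\leq N$. Since $Q_1\geq0$, and $Q_{N+1}\ll\calE(b_{N+1})$ by (b) and~\eqref{eq:mass}, we get $\sum_jB_j\ll\calE(b_1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:entropy}}\label{sec:proof}

\begin{proof}
The assertions about $\calE$ are contained in Lemma~\ref{lem:energy}. In Lemma~\ref{lem:pairs}, estimate both factors by Lemma~\ref{lem:smooth} with $b=b_j$. Since $\int e^{4|\xi|}\gamma(\xi)\,d\xi<\infty$, this gives
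\[
\iint D_N(x,\theta)\,\gamma(\theta)\,d\theta\,dx\ll\sum_{j<n\leq N}\int_0^1\int_\RR(\omega_{sb_j}*P_{b_j})(\omega_{sb_n}*P_{b_j})\,d\mu\,\frac{ds}{s}.
\]
By Lemma~\ref{lem:riesz}, the right side is $\ll\calE(b_1)\leq\calE(r)$, uniformly in $N$. As $N\to\infty$, the quantity $D_N(x,\theta)$ increases to $D(\nu_{x,\theta}\,\|\,\nu_{x,\theta}^\otimes)$. The theorem follows by monotone convergence.
\end{proof}

\section{Proof of Proposition~\ref{prop:slow}}\label{sec:slow}

We apply the random cell construction of Kolountzakis~\cite{Kol} to several affine maps at once.

\begin{proof}
Fix $k\in\NN$ and put $q=2^{-k-2}$. Call a map $a\mapsto x+ta$ \emph{admissible} if $1/k\leq|t|\leq k$. We construct a set $G_k$ with $\mu(G_k\cap[0,1])\leq2q$ and the following property: for any $k$ admissible maps, some point of $A$ is sent into $G_k$ by all of them.

Take $F\subset A$ from the family in~\eqref{eq:spacing}, and put $n=\#F$ and $\Delta=\diam F$. After translating $A$, we may assume that $F\subset[0,\Delta]$. Divide the circle $\RR/2k\Delta\ZZ$ into $m=\lceil4k^2\Delta/\gap F\rceil$ equal half-open arcs. Select each arc independently with probability $q$, and let $G_k\subset\RR$ be the preimage of the union of the selected arcs.

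An admissible map sends the points of $F$ to distinct arcs. The resulting assignment of arcs to points is determined by the position of $(x,t)\in[0,2k\Delta]\times[-k,k]$ relative to $O(nm)$ lines. So there are $O(n^2m^2)$ possible assignments.

Given $k$ such assignments, each point of $F$ receives at most $k$ arcs, and each arc is received by at most $k$ points. We can therefore find at least $n/k^2$ points whose sets of arcs are pairwise disjoint. The probability that none of these points has all its arcs selected is at most $\exp(-q^kn/k^2)$. Thus the desired property fails with probability at most
\[
(Cnm)^{2k}\exp(-q^kn/k^2)
\]
for an absolute constant $C$. By~\eqref{eq:spacing}, this is less than $1/2$ for a suitable $F$. By Markov's inequality, $\mu(G_k\cap[0,1])\leq2q$ with probability at least $1/2$. Hence a suitable $G_k$ exists.

The set $E=[0,1]\setminus\bigcup_kG_k$ has measure at least $1/2$. Suppose that finitely many affine copies of $E$ cover $A$. Then there are finitely many invertible affine maps such that every point of $A$ is sent into $E$ by at least one of them. For large $k$ these maps are admissible and, allowing repetitions, there are exactly $k$ of them. This contradicts the property of $G_k$.
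\end{proof}

\end{document}
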